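\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\bc{\begin{center}} \def\ec{\end{center}}
\def\a{\alpha} \def\b{\beta} \def\t{\tau} \def\la{\lambda} \def\La{\Lambda}
\def\D{\Delta} \def\z{\zeta} \def\iy{\infty} \def\Z{\mathbb Z}
\def\bx{{\bf x}} \def\by{{\bf y}} \def\X{\mathcal X} \def\L{\mathcal L}
\def\B{\mathcal B} \def\cO{\mathcal O} \def\cE{\mathcal E} \def\cP{\mathcal P}
\def\Pf{{\rm Pf}\,} \def\Re{{\rm Re}\,} \def\Im{{\rm Im}\,} \def\es{\emptyset}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bc{\bf\large The Spectral Resolution of the Asymmetric Simple\\ \vskip.5ex
Exclusion Process with an Open Boundary}\ec

\bc{\bf I. Introduction}\ec

In \cite{TW} Tracy and Widom studied the asymmetric simple exclusion process (ASEP) on $\Z^+=\{0,1,2,\ldots\}$ with a reservoir attached to site 0. Particles jump right at rate $p$ and left at rate $q=1-p$, and jumps to occupied sites or out of $\Z^+$ are suppressed. The reservoir fills site 0 at rate $\a$ and empties it at rate $\b$. A configuration is a finite set
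\[\bx=\{x_1<\cdots<x_n\}\subset\Z^+,\qquad n\ge0.\]
We write $P(\bx,\by;t)$ for the probability of going from $\by$ to $\bx$ in time $t$, and $\widehat P(\bx,\by;s)$ for its Laplace transform. Theorem~1 of \cite{TW} expresses $\widehat P$, for large $\Re s$, through the inverse of an infinite tri-diagonal matrix of operators. This inverse is not evaluated there in general.

Contour integral formulas have since been found in special cases. Garbali, de Gier, Mead and Wheeler \cite{GGMW} treated the empty initial configuration, using the half-space six-vertex model. De Gier, Mead, Remenik and Wheeler \cite{GMRW} treated arbitrary initial configurations when $\b=0$; see also \cite{GGGMW}, and \cite{Zh} for TASEP. Formulas for the current are in \cite{BC,He}.

Here we evaluate the inverse for all $p,q,\a,\b>0$ by diagonalizing the generator, which is self-adjoint for a suitable weight. We find its Plancherel measure and prove that the eigenfunctions are orthogonal and complete. This gives $\widehat P$ for all $\bx,\by$ and all $s$ at which the resolvent exists, and it identifies those $s$. When $p\ne q$ there is no singular continuous spectrum, and there are infinitely many bound states, which we list with their norms. When $p=q$ (SSEP) the eigenfunctions are indexed by {\it infinite} point sets, the Plancherel measure is a Pfaffian point process in its non-real points, and the spectrum is Lebesgue of infinite multiplicity on $[0,\iy)$. In the one case $p=q$, $\a=\b$, the law of the real points is given only as a limit.

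Plancherel theorems are known for a fixed number of particles on $\Z$ \cite{BT,BG,BCPS} and for the Bose gas attached to a root system \cite{HO}. Boundary bound states of the Bose gas on a half-line were classified, by physical arguments, in \cite{DKLT}. In all of these the number of particles is conserved, and here it is not. We show instead that the empty configuration is a cyclic vector for a commuting family of operators, and then solve the resulting moment problem. The family is Sklyanin's \cite{Sk}, in the half-line form of \cite{GGMW}. Its moments were computed in \cite{GGMW}, from which we also take the interpolation argument and the form of the Bethe vectors. The way real and complex points are combined in one Pfaffian follows de Bruijn \cite{dB} and Sinclair \cite{Si}.

A summation identity needed in the proof is established in the Appendix.

\bc{\bf II. Statement of results}\ec

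Throughout, $p,q,\a,\b>0$, $\t=p/q$ and $\D=q-p$. Let $\X$ be the set of configurations. We regard operators as matrices, $(Af)(\bx)=\sum_\by A(\bx,\by)f(\by)$. The generator is $\sum_{j\ge0}\L_j$, where $\L_0$ describes the reservoir and $\L_j$ the jumps between $j-1$ and $j$. Each $\L_j$ is reversible for
\[w(\bx)=(\a/\b)^n\,\t^{x_1+\cdots+x_n}.\]
So $H=-\sum\L_j$ is a nonnegative self-adjoint operator on $\ell^2(\X,w)$, the finitely supported functions are a core,\footnote{The sum over $j\ge1$ is a direct sum over $n$ of bounded operators, and $\L_0$ is bounded.} and $P(\bx,\by;t)=e^{-tH}(\by,\bx)$.

We first define the eigenfunctions. Set
\[R_0(u)=I+\frac{4u\,\L_0}{1+2(\a+\b)u+\D(2\b-2\a-\D)u^2},\qquad
R_j(u)=I+\frac{2u\,\L_j}{1+u}\quad(j\ge1),\]
\[T_N=R_N\cdots R_1\,R_0\,R_1\cdots R_N,\qquad T(u)=\lim_{N\to\iy}T_N(u)=\sum_{k\ge0}Q_k\,u^k.\]
The limit is one of formal power series: each row of each coefficient is eventually constant and has finitely many nonzero entries. Note that $Q_1=-4H$. To a power series $\La(u)=\sum\La_ku^k$ we attach the function $\Psi$ on $\X$ which solves
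\be\sum_\by(Q_{x_n+1}\cdots Q_{x_1+1})(\es,\by)\,\Psi(\by)=\La_{x_n+1}\cdots\La_{x_1+1}\qquad(\bx\in\X).\label{Psi}\ee
This system is triangular (Lemma 1). Thus $\Psi(\es)=1$ and each $\Psi(\bx)$ is a polynomial in finitely many $\La_k$. A product formula is given in Remark~1.1.

Suppose now that $p<q$. We use the variable $z=(1-\D u)/(1+\D u)$, and square brackets, as in $T[z]$, indicate a function of $z$. Define $a\in(0,1)$ and $b_0<0$ by
\[\b+(\D+\a-\b)z-\a z^2=\b\,(1-az)(1-b_0z).\]
If $b_0\ge-1$ (the {\it even case}) set $b=b_0$ and $\la_0=\es$. If $b_0<-1$ (the {\it odd case}) set $b=1/b_0$ and $\la_0=\{b\}$. A finite set $\la$ of nonzero complex numbers, closed under conjugation, is {\it admissible} if:

\begin{itemize}
\item[(i)] each non-real point lies on one of the circles $|X|=\t^{m/2}$, $m=1,2,\ldots$;
\item[(ii)] the real points lie in $[b,a]$; the positive ones, starting from the largest, lie alternately in $a\t^\Z$ and $a^{-1}\t^\Z$; the negative ones, starting from the smallest, lie alternately in $b\t^\Z$ and $b^{-1}\t^\Z$;
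\item[(iii)] $\#\la-\#\la_0$ is even.
\end{itemize}

With $S(X,Y)=(X-Y)/(1-XY)$ we define
\[\La_\la[z]=\frac{\prod_{X\in\la}S(z,X)}{\prod_{X\in\la_0}S(z,X)},\qquad
E(\la)=\frac\D2\Big(\sum_{X\in\la}\frac{1+X}{1-X}-\sum_{X\in\la_0}\frac{1+X}{1-X}\Big),\]
so that $\La_\la=1-4E(\la)u+\cdots$. Let $\Psi_\la$ be the function attached to $\La_\la$ by (\ref{Psi}).

Write $(c_1,\ldots,c_k)_\iy=\prod_i\prod_{j\ge0}(1-c_i\t^j)$ and $\theta(c)=(c,\t/c)_\iy$, and set\footnote{When $b=-1$ the factor $(1-bX)/(1-X^2)$ of $F$ is read as 1 at $X=b$.}
\[F(X)=X\,\frac{(aX,\,bX,\,\t X/a,\,\t X/b)_\iy}{(X^2)_\iy},\qquad
\Theta(X)=\frac{\theta(X^2)}{X\,\theta(aX)\,\theta(a/X)\,\theta(bX)\,\theta(b/X)},\]
\[\kappa=\frac1{a\,(\t)_\iy^2\,\theta(ab)\,\theta(b/a)}>0.\]
On sets satisfying (i) and (ii) define the measure
\be dW(\la)=\prod_{\{X,Y\}\subset\la}|S(X,Y)|\ \prod_{X\in\la\cap\mathbb R}\kappa^{1/2}|F(X)|\
\prod_{X\in\la,\ \Im X>0}|\Theta(X)|\,|F(X)|^2\,\frac{d\arg X}{2\pi}.\label{W}\ee
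It is finite. Let $\mu$ be its restriction to the admissible sets, normalized to have mass one.

\hd{Theorem 1}. Let $p<q$. The map $(Uf)(\la)=\sum_\bx w(\bx)\Psi_\la(\bx)f(\bx)$ extends to a unitary operator from $\ell^2(\X,w)$ onto $L^2(\mu)$ which carries $H$ to multiplication by $E$. In particular
\be P(\bx,\by;t)=w(\bx)\int\Psi_\la(\bx)\Psi_\la(\by)\,e^{-tE(\la)}d\mu,\quad
\widehat P(\bx,\by;s)=w(\bx)\int\frac{\Psi_\la(\bx)\Psi_\la(\by)}{s+E(\la)}\,d\mu.\label{main}\ee
The normalization is given by $\mu(\{\la_0\})=1/(-\a/\b)_\iy$.

\medskip
The second integral is analytic wherever $-s$ is outside the spectrum of $H$, and for $\bx=\by=\es$ it extends analytically to no larger open set. To describe the spectrum let $\gamma_\pm=1\pm2\sqrt{pq}$, and let $\Sigma$ be the set of values of $E$ on the admissible sets $\la\subset\mathbb R$.

\hd{Corollary 1.1}. The eigenvalues of $H$ are the points of $\Sigma$. The $\Psi_\la$ with $\la\subset\mathbb R$ are an orthogonal basis of the pure point subspace, and $\|\Psi_\la\|^2=1/\mu(\{\la\})$. There is no singular continuous spectrum. The absolutely continuous spectrum is the closure of $\bigcup_{j\ge1}\big(\Sigma+[j\gamma_-,j\gamma_+]\big)$, and infinitely many eigenvalues are embedded in it.

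\hd{Corollary 1.2}. With $c=\max(|b_0|,\sqrt\t)$, the spectral gap is $\gamma=\D^2/(1+qc+p/c)$. Hence
\[\Big|P(\bx,\by;t)-\frac{w(\bx)}{(-\a/\b)_\iy}\Big|\le\sqrt{w(\bx)/w(\by)}\ e^{-\gamma t}.\]

The case $p>q$ reduces to this one. Define $\a',\b'>0$ by $\a'\b'=\a\b$ and $\b'-\a'=\b-\a+p-q$, and let primes refer to the process with rates $(q,p,\a',\b')$ in place of $(p,q,\a,\b)$. Set $\phi(\bx)=(\a'/\a)^n(q/p)^{x_1+\cdots+x_n}$.

\hd{Corollary 1.3}. Let $p>q$. Then $H$ is unitarily equivalent to $H'+\a-\a'$, and
\[P(\bx,\by;t)=e^{-(\a-\a')t}\,\frac{\phi(\by)}{\phi(\bx)}\,P'(\bx,\by;t)
=\frac{(\a/\b')^n\,\phi(\by)}{\prod_{j\ge0}\big(1+\frac{\a'}{\b'}(q/p)^j\big)}\,e^{-(\a-\a')t}\big(1+O(e^{-\gamma't})\big).\]

\hd{Remark 1.1}. The $\Psi_\la$ are Bethe vectors. For $N>\max(\bx\cup\by)$ the ratio
\[B[\z](\bx,\by)=T_N[\z](\bx,\by\cup\{N\})\,/\,T_N[\z](\es,\{N\})\]
does not depend on $N$. Every $\La_\la$ has the form
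\[\La_\la[z]=\big(S(z,a)S(z,b_0)\big)^\epsilon\,\prod_{j=1}^k\frac{S(z,\t\z_j)}{S(z,\z_j)},\qquad\epsilon\in\{0,1\},\]
and then $\Psi_\la=B[\z_1]\cdots B[\z_k]\,\Omega^\epsilon$, where $\Omega(\bx)=(-\b/\a)^n$.\footnote{If $a$ or $-b$ is an integer power of $\t$, some $\z_j$ may equal $\pm1$ or $1/\t$. One then takes a limit in $(a,b)$.} A conjugate pair on the $m$th circle accounts for a string of $m$ of the $\z_j$.

\medskip
We turn to SSEP. Set $\rho=\a/(\a+\b)$, $\omega=4\rho(1-\rho)$, $\ell=1/(2\a+2\b)$, and
\[S_1(u,v)=\frac{v-u}{v+u},\quad F_1(v)=\frac{(\omega/4)^v\,\Gamma(2v)}{\Gamma(v+\ell)\,\Gamma(v+1-\ell)},\quad
\Theta_1(v)=\frac{\pi\sin2\pi v}{\sin\pi(\ell+v)\,\sin\pi(\ell-v)},\]
\[K_1(u,v)=S_1(u,v)\Big[\Big(1-\frac{2\rho u}{u+\ell}\Big)\Big(1-\frac{2\rho v}{v+\ell}\Big)+\frac{\omega\,uv}{(u+\ell)(v+\ell)(1+u+v)}\Big].\]
Now $\la$ denotes a discrete subset of the right half-plane, closed under conjugation, and
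\[E(\la)=\frac12\sum_{v\in\la}\Re\frac1v<\iy,\qquad\La_\la(u)=\prod_{v\in\la}S_1(u,v),\]
with conjugate factors taken together. Again $\Psi_\la$ is defined by (\ref{Psi}).

\hd{Theorem 2}. Let $p=q$. Then $U$ is unitary onto $L^2(\mu)$, it carries $H$ to multiplication by $E$, and (\ref{main}) holds, where $\mu$ is the following probability measure.

\noindent(a) The points of $\la$ with $\Im v>0$ lie on the lines $\Re v=m/2$, $m=1,2,\ldots$, and are almost surely infinite in number. Their $n$-point correlation function with respect to $\prod d(\Im v_i)/2\pi$ is
\[\big|\Pf\big(K_1(y_i,y_j)\big)\big|\ \prod_{i=1}^n|\Theta_1(v_i)|\,|F_1(v_i)|^2,\qquad(y_1,\ldots,y_{2n})=(v_1,\bar v_1,\ldots,v_n,\bar v_n).\]

\noindent(b) The real points are at least $\ell$ and, starting from the smallest, lie alternately in $\ell+\Z$ and $-\ell+\Z$. If $\a\ne\b$ their number is finite; it is even when $\a<\b$ and odd when $\a>\b$. Given the non-real part $\eta$ of $\la$, each such set $\sigma$ then has probability proportional to
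\[W(\sigma\,|\,\eta)=\prod_{\{v,v'\}\subset\sigma}|S_1(v,v')|\ \prod_{v\in\sigma}F_1(v)\,|\La_\eta(v)|.\]

\noindent(c) The law of $\La_\la$ is weakly continuous in $(\a,\b)$. This determines $\mu$ when $\a=\b$.

\hd{Corollary 2.1}. When $p=q$ the operator $H$ is unitarily equivalent to the direct sum of countably many copies of multiplication by $E$ on $L^2((0,\iy),dE)$. In particular its spectrum is $[0,\iy)$ and is purely absolutely continuous.

\bc{\bf III. Proofs of the results}\ec

\bc{\bf A. The commuting operators}\ec

Let $p<q$. In the variable $z$,
\[R_0[z]=I+\frac{(1-z^2)\,\L_0}{\b(1-az)(1-b_0z)},\qquad R_j[z]=I+\frac{1-z}{q-pz}\,\L_j,\]
so $R_j[z]$ moves a particle to the right with weight $\xi(z)=\t(1-z)/(1-\t z)$. For $j,k\ge1$ with $|j-k|=1$ we have
\[\L_0^2=-(\a+\b)\L_0,\quad\L_j^2=-\L_j,\quad\L_j\L_k\L_j=pq\,\L_j,\quad\L_1\L_0\L_1=(q\a+p\b)\L_1.\]
Expanding with these relations gives the standard identities $R_j[z]R_j[1/z]=I$ $(j\ge0)$,
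\be R_j[z]\,R_{j+1}[zz']\,R_j[z']=R_{j+1}[z']\,R_j[zz']\,R_{j+1}[z]\qquad(j\ge1),\label{YB}\ee
and the case $N=0$ of the reflection equation
\be R_{N+1}[z/z']\,T_N[z]\,R_{N+1}[zz']\,T_N[z']=T_N[z']\,R_{N+1}[zz']\,T_N[z]\,R_{N+1}[z/z'].\label{RE}\ee
The general case follows from (\ref{YB}) by induction on $N$ \cite{Sk}.

In a given row and to a given order, the factors $R_{N+1}$ in (\ref{RE}) act trivially once $N$ is large. Hence the $Q_k$ commute. By continuity they also commute when $p=q$. They are symmetric with respect to $w$, because $T_N$ is a palindrome in symmetric operators.

\hd{Lemma 1}. Let $|\bx|=\sum(x_i+1)$. The entry $(Q_{x_n+1}\cdots Q_{x_1+1})(\es,\by)$ vanishes if $|\by|>|\bx|$. If $|\by|=|\bx|$ it vanishes unless the partition with parts $y_i+1$ dominates the one with parts $x_i+1$. It is nonzero for $\by=\bx$.

\hd{Proof}: $Q_k$ is a combination of words of length at most $k$ in the $\L_j$, each containing $\L_0$ at most once. A letter changes $|\cdot|$ by at most one, which gives the first statement.

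If $|\by|=|\bx|$, every letter must be an injection or a step to the right. After the first $r$ factors there are then at most $r$ particles, and their parts have the same sum as the $r$ largest parts of $\bx$. Afterwards these particles only move right, which gives dominance. If $\by=\bx$ they cannot move again. So each factor injects one particle and carries it to its final place, and the entry is $\prod_i4\a(2p)^{x_i}$.

\medskip
Define $Z_n=(T(u_1)\cdots T(u_n))(\es,\es)$, which is symmetric in its variables. The next lemma is essentially in \cite{GGMW}.

\hd{Lemma 2}. For $p<q$ the series $Z_n$ is a rational function of $z_1,\ldots,z_n$, and:

\noindent(a) $(1-az_1)(1-b_0z_1)\prod_{j\ge2}(1-\t z_1z_j)\,Z_n$ is a polynomial in $z_1$ of degree at most $n$;

\noindent(b) at $z_1=\pm1$, $Z_n$ equals $Z_{n-1}$ in the other variables;

\noindent(c) at $z_1=1/z_j$, $Z_n$ equals $Z_{n-2}$ in the variables other than $z_1,z_j$.

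\noindent By interpolation in $z_1$, these properties and $Z_0=1$ determine all the $Z_n$.

\hd{Proof}: Let $V_k=R_{k+1}R_{k+2}\cdots$ and let $V_k^*$ be the product in the opposite order, so $T=V_0^*R_0V_0$. Repeated use of (\ref{YB}) gives
\[V_k[z]\,V_k^*[z']=V_{k+1}^*[z']\,R_{k+1}[zz']\,V_{k+1}[z].\]
Operators acting on disjoint sites commute, and $V_k,V_k^*$ agree with $I$ in row $\es$ and in column $\es$. By induction, $T[z_1]\cdots T[z_n]$ has the same row $\es$ as $\mathcal T_n\,V_{n-1}[z_1]\cdots V_0[z_n]$, where $\mathcal T_0=I$ and
\[\mathcal T_k=\mathcal T_{k-1}\,R_{k-1}[z_1z_k]\,R_{k-2}[z_2z_k]\cdots R_1[z_{k-1}z_k]\,R_0[z_k].\]
Therefore $Z_n=\mathcal T_n(\es,\es)$.

The variable $z_1$ occurs only in $R_0[z_1]$ and the $R_{k-1}[z_1z_k]$. At $z_1=\iy$ these factors inject a particle and carry it to site $n-1$ with weight one, so $Z_n=0$. This gives (a). At $z_1=\pm1$ we have $R_0[z_1]=I$, and each $R_{k-1}[z_1z_k]$ meets two empty sites. This gives (b). Finally (c) follows from $T[z]\,T[1/z]=I$.

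\medskip
The product $zz'$ corresponds to $(u+u')/(1+\D^2uu')$. So $\mathcal T_n(\es,\es)$ is rational in the $u_j$, regular at the origin, and continuous in the rates up to and including $p=q$.

\hd{Lemma 3}. Let $p\le q$. Let $\mu$ be a probability measure on functions $\La$ which are analytic for $|u|<c$, real for real $u$, and bounded by a fixed constant on the right half of this disc. Suppose that for each $n$ the supremum of $|\La|$ on some neighborhood of 0 is in $L^n(\mu)$, and that near the origin
\be\int\La(u_1)\cdots\La(u_n)\,d\mu=Z_n.\label{mom}\ee
Then $U$ is unitary onto $L^2(\mu)$ and carries $H$ to multiplication by $E=-\La_1/4$.

\hd{Proof}: Let $\cP_\by$ be the polynomial, obtained by inverting (\ref{Psi}), for which $\Psi(\by)=\cP_\by(\La_1,\La_2,\ldots)$. Then row $\es$ of $\cP_\by(Q_1,Q_2,\ldots)$ is $\delta_\by$, and by symmetry $\cP_\by(Q)\,\delta_\es=\delta_\by/w(\by)$.

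Comparing Taylor coefficients in (\ref{mom}) shows that $(\cP(Q)\delta_\es,\delta_\es)=\int\cP(\La)\,d\mu$ for every polynomial $\cP$. Since the $Q_k$ are symmetric and commute, $\cP(Q)\delta_\es\mapsto\cP(\La)$ is a well-defined isometry. Its domain is the finitely supported functions, it equals $U$ there, and $UH=EU$ on this core.

It remains to show that $U$ is onto. If $f$ is orthogonal to all $\cP(\La)$, then $\int f\,\La(u_1)\cdots\La(u_n)\,d\mu$ vanishes near the origin, and by analyticity for all $u_j\in(0,c)$. These products are bounded, form a multiplicative class, and generate the $\sigma$-algebra. So $f=0$ by the monotone class theorem.

\bc{\bf B. ASEP}\ec

\noindent{\bf Proof of Theorem 1}: The function $\La_\la$ determines $\la$.\footnote{If $b=-1$ then $S(z,b)=1$, but (iii) determines whether $b\in\la$.} On the points allowed by (i) and (ii) we have $|F(X)|\le C|X|$ and $|S(X,\bar X)\Theta(X)|\le C$, locally uniformly in $(a,b)\in(0,1)\times[-1,0)$. For the second bound, note that $\Theta(\t X)=\Theta(X)$. Its poles are real and approach a circle at most two at a time on each side, and both $X-\bar X$ and $\theta(X^2)$ vanish at the real points of the circle. Also, the product of the $|S(X,Y)|$ over the non-conjugate pairs in $\la$ is at most one. Hence $\int C^{\#\la}\,dW<\iy$ for every $C$, and by Lemma~3 we need only prove (\ref{mom}).

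Index the real points by their geometric progression and their exponent. As $(a,b)$ varies, an indexed set can gain or lose property (ii) only when two of its points collide, and then its weight is zero. By dominated convergence the left side of (\ref{mom}) is continuous in $(a,b)$, in each of the two cases. So we may assume that $a^2,b^2\notin\t^\Z$.

We use the following consequences of the definitions:
\be\frac{F(\t Y)}{F(Y)}=\frac{\t(1-Y^2)(1-\t Y^2)}{(1-aY)(1-bY)(1-\t Y/a)(1-\t Y/b)},\label{ratio}\ee
\be\Theta(X)=\frac1{(X-X^{-1})F(X)F(1/X)}=\Theta(\t X)=-\Theta(1/X).\label{Theta}\ee
The nonzero poles of $\Theta(X)/X$ are simple and lie on $a^{\pm1}\t^\Z$ and $b^{\pm1}\t^\Z$. The residue is $\kappa$ at the positive ones and $-\kappa$ at the negative ones.

\hd{Step 1. The measure as a Pfaffian}. Let
\[\cO=(a\t^\Z\cup b^{-1}\t^\Z)\cap[b,a],\qquad\cE=(a^{-1}\t^\Z\cup b\t^\Z)\cap[b,a].\]
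A real set of even size satisfies (ii) exactly when its points, in decreasing order, lie alternately in $\cO$ and $\cE$. Define a finite complex measure $\nu$ on pairs $(X,Y)$ as the sum of two parts. The real part has mass $\kappa|F(X)F(Y)|$ at each pair with $X\in\cO$, $Y\in\cE$, $X>Y$. The complex part is $\Theta(X)F(X)F(Y)\,d\arg X/2\pi$, where $Y=\bar X$ and $X$ runs over the upper halves of the circles. For even $n$ set
\[\langle y_1,\ldots,y_n\rangle=\sum_{k\ge0}\frac1{k!}\int\Pf S(y_1,\ldots,y_n,X_1,Y_1,\ldots,X_k,Y_k)\,\prod_{i=1}^kd\nu(X_i,Y_i).\]
Here $\Pf S$ is the Pfaffian of the matrix of values of $S$ on the listed points. The $y_j$ are in the open unit disc, except that one may equal 1. We claim that
\be\langle y_1,\ldots,y_n\rangle=\prod_{i<j}S(y_i,y_j)\int_{\#\la\ {\rm even}}\ \prod_j\prod_{X\in\la}S(y_j,X)\ dW(\la).\label{even}\ee

By Schur's identity, $\Pf S$ is the product of the entries above the diagonal. On the upper half circles $\Theta=-i|\Theta|$. For even $m$ this follows from (\ref{Theta}) on $|X|=1$. For odd $m$ it follows from
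\[\Theta(X)\,|F(X)|^2=\frac{\t ab\,(X-\bar X)}{|X-a|^2\,|X-b|^2}\qquad(|X|^2=\t).\]
So $S(X,\bar X)\Theta(X)>0$, and the conjugate pairs get the weights in (\ref{W}). For real points $X_1>\cdots>X_r$ in $\cO$ and $Y_1>\cdots>Y_r$ in $\cE$, the sum over the ways of pairing them produces $\det({\bf1}_{X_i>Y_j})$. This is 1 if $X_1>Y_1>X_2>\cdots>Y_r$ and 0 otherwise. That proves (\ref{even}).

For odd $n$ we claim that
\be\sum_{X=a\t^j,\,b\t^j\ (j\ge0)}\kappa^{1/2}|F(X)|\ \langle y_1,\ldots,y_n,X\rangle\label{odd}\ee
equals the right side of (\ref{even}) with ``odd'' in place of ``even''. By (\ref{even}), each pair $(X,\la)$ contributes the weight of $\la\cup\{X\}$, with a sign $-1$ for each real point of $\la$ above $X$. Suppose $\la$ has an even number of points on each half-axis and $X$ is closer to 0 than those on its own side. Then the sign is $+$, and every odd set satisfying (i) and (ii) arises once in this way. In all other cases $X$ is adjacent to exactly one point of $\la$ in its own progression. Exchanging the two reverses the sign, so these terms cancel.

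\hd{Step 2. A linear equation}. Let $d(z)=(1-az)(1-bz)$, $g(z)=1+ab-(a+b)z$, and
\[K(z,y)=\frac{S(z,y)}{d(z)d(y)}\Big[g(z)g(y)-\frac{ab(1-\t)(1-z^2)(1-y^2)}{1-\t zy}\Big].\]
Then $K/S=1$ when $zy=1$, $K(z,\pm1)=\mp g(z)/d(z)$, and $K\to0$ when either variable tends to $\iy$. Define
\[\B(f,h)=\int[f(X)h(Y)-f(Y)h(X)]\,d\nu(X,Y).\]
We shall show that for $|z|<1$ and $|y|\le1$,
\be K(z,y)=S(z,y)+\B\big(K(z,\cdot),\,S(\cdot,y)\big).\label{dyson}\ee

By continuity we may take $z$ non-real and $0<|y|<1$. Put $f=K(z,\cdot)$, $h=S(\cdot,y)$ and $\Phi=Ff$. With $r(z)=((1+ab)z-a-b)/d(z)$ we have
\[K(z,Y)=r(z)\frac{g(Y)}{d(Y)}+\frac{1-z^2}{d(z)}\Big[\frac{ab(1-Y^2)(1-\t Y^2)}{Y\,d(Y)(1-\t zY)}-\frac{(Y-a)(Y-b)}{Y(1-zY)}\Big].\]
(Multiply by $d(z)$, and compare the residues at $z=1/Y,\,1/(\t Y)$ and the values at $z=\pm1$.) By (\ref{ratio}) this says
\be\Phi(Y)=r(z)\,G(Y)+\frac{1-z^2}{d(z)}\,[\Xi(\t Y)-\Xi(Y)],\label{tele}\ee
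where
\[G=\frac{Fg}d,\qquad\Xi(Y)=\frac{(Y-a)(Y-b)F(Y)}{Y(1-zY)}.\]
Let $c$ be one of $a^{\pm1},b^{\pm1}$. Then $\Phi$ is regular on $c\t^\Z$ and vanishes at $c\t^i$ for $i<0$. Moreover $\Xi(c)=0$ and $\Xi(0)=ab$. Writing $J_\psi(c)=\sum_{i\ge0}\psi(c\t^i)$, we get
\[J_\Phi(c)=r(z)J_G(c)+ab\,(1-z^2)/d(z).\]
We show in the Appendix that $J_G(1/a)=J_G(b)$ and $J_G(1/b)=J_G(a)$. Hence
\be J_\Phi(1/a)=J_\Phi(b),\qquad J_\Phi(1/b)=J_\Phi(a),\qquad J_\Phi(a)-J_\Phi(b)={\rm const}\cdot r(z).\label{J}\ee

Since $\Theta(\bar X)=-\Theta(X)$ on the circles, the complex part of $\nu$ contributes to $\B(f,h)$
\[-\sum_{m\ge1}\frac1{2\pi i}\oint_{|X|=\t^{m/2}}I_m(X)\,dX,\qquad I_m(X)=\frac{\Theta(X)}X\,F(X)\,\Phi(\t^m/X)\,h(X).\]
By (\ref{ratio}) and (\ref{Theta}), $I_m$ is rational and regular at 0. The poles of $F(\t^m/X)$ are cancelled by zeros of $\Theta$. So the poles inside the circle are $\t^mz$, $\t^{m+1}z$ and poles of $\Theta$. We collect the residues by location; all sums converge absolutely.

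At $\t^kz$ the residues of $I_k$ and $I_{k-1}$ cancel, by (\ref{tele}). Since $I_0$ is absent from the sum, these poles contribute in all ${\rm Res}_{\t z}I_0$.

A pole $X$ of $\Theta$ outside $[b,a]$ contributes nothing, because $F(X)$ or $\Phi(\t^m/X)$ vanishes. For $X\in\cO\cup\cE$ the coefficient of $\kappa|F(X)|h(X)$ is
\be-\sum\Phi(Y),\qquad\text{summed over $Y=\t^m/X$ with $m\ge1$ and $|Y|>|X|$}.\label{circ}\ee
To this coefficient the real part of $\nu$ adds
\[-\sum_{Y\in\cE,\,Y<X}|F(Y)|f(Y)\quad\text{if }X\in\cO,\qquad
\sum_{Y\in\cO,\,Y>X}|F(Y)|f(Y)\quad\text{if }X\in\cE.\]
On $[b,a]$ the sign of $F(Y)$ is that of $Y$. If $X$ is in $a^{-1}\t^\Z$ or $b^{-1}\t^\Z$, the added term cancels (\ref{circ}). If $X=a\t^j$ with $j\ge1$ the total is $J_\Phi(b)-J_\Phi(1/a)$, and if $X=b\t^j$ with $j\ge1$ it is $J_\Phi(a)-J_\Phi(1/b)$. Both vanish by (\ref{J}). For $X=a$ or $b$ the same computation leaves $\Phi(1/X)$, because $m=0$ is absent from (\ref{circ}). Altogether
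\[\B(f,h)=\sum_{X=\t z,\,a,\,b}{\rm Res}\ I_0,\qquad I_0(X)=\frac{K(z,1/X)\,S(X,y)}{X^2-1}.\]
The function $I_0$ is $O(X^{-2})$ at infinity. Its remaining poles are $\pm1$, where the residues cancel; $z$, with residue $S(z,y)$; and $1/y$, with residue $-K(z,y)$. This proves (\ref{dyson}).

\hd{Step 3. The moments}. Let $\varphi(y)=\langle y,y_2,\ldots,y_n\rangle$, and let $c_j$ be $(-1)^j$ times the bracket of $y_2,\ldots,y_n$ with $y_j$ omitted. Expanding the Pfaffians along the first row gives
\[\varphi(y)=\sum_{j\ge2}c_j\,S(y,y_j)+\B(S(y,\cdot),\varphi).\]
Apply to both sides, as functions of $y$, the functional $\psi\mapsto\psi(z)+\B(K(z,\cdot),\psi)$. By (\ref{dyson}) it sends $S(\cdot,y')$ to $K(z,y')$. The term $\B(K(z,\cdot),\varphi)$ then appears on both sides, and we obtain
\be\langle z,y_2,\ldots,y_n\rangle=\sum_{j\ge2}c_j\,K(z,y_j).\label{wick}\ee

Let $M_n$ be the left side of (\ref{mom}). It is analytic near the closed unit polydisc in the $z_j$, apart from the poles $z_j=b$ in the odd case. It has properties (b) and (c) of Lemma~2, because $\La_\la[\pm1]=1$ and $\La_\la[z]\La_\la[1/z]=1$.

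For (a), fix distinct $z_2,\ldots,z_n$ in the disc near 1. Express $M_n$ by (\ref{even}) or (\ref{odd}), appending the point $y=1$ if the parity of $n$ requires it, and apply (\ref{wick}) with $z=z_1$. We find that
\[M_n\,\prod_{j\ge2}S(z_1,z_j)\prod_{X\in\la_0}S(z_1,X)\]
is, as a function of $z_1$, a linear combination of the $K(z_1,z_j)$, of $K(z_1,1)$, and of $r(z_1)$. The last comes from the sum over $X$ in (\ref{odd}), by (\ref{J}). So $M_n$ is rational in $z_1$ and vanishes at $\iy$. Its poles are simple and lie among $1/a$, $1/b_0$ and the $1/(\t z_j)$. (In the odd case, division by $S(z_1,b)$ replaces the pole $1/b$ by $b=1/b_0$.) This is (a), and therefore $M_n=Z_n$.

Lemma 3 now applies. If $\la$ is an atom of $\mu$ then $U^{-1}{\bf1}_{\{\la\}}=\mu(\{\la\})\Psi_\la$, and so
\be\|\Psi_\la\|^2=1/\mu(\{\la\}).\label{norm}\ee
Since $\Psi_{\la_0}=1$ and $\sum w(\bx)=(-\a/\b)_\iy$, the normalization follows. This completes the proof.

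\medskip
In the even case, iterating (\ref{wick}) recovers the formula of \cite{GGMW},
\be Z_n\prod_{i<j}S(z_i,z_j)=\Pf\big(K(z_i,z_j)\big)\qquad(n\text{ even}).\label{pf}\ee
Both sides are rational in $b_0$, so it holds in the odd case too if $K$ is formed with $b_0$ in place of $b$.

\hd{Corollaries 1.1 and 1.2}: The atoms of $\mu$ are the real admissible sets, and (\ref{norm}) gives the norms. A conjugate pair on the $m$th circle adds $\D(1-\t^m)/|1-X|^2$ to $E$. This has nonzero derivative in $\arg X\in(0,\pi)$. Its range is $(\gamma_-,\gamma_+)$ for $m=1$ and a subinterval for $m>1$. The density in (\ref{W}) is positive almost everywhere, so the description of the spectrum follows. The intervals $[j\gamma_-,j\gamma_+]$ cover a half-line, and $\Sigma$ is unbounded because each positive point adds at least $\D/2$ to $E$. So there are infinitely many embedded eigenvalues.

For the gap, the continuous spectrum begins at $\gamma_-$. Let $\la\ne\la_0$ be real, and let $e(X)=(1+X)/(1-X)$, which is nonnegative and increasing on $[-1,1)$. In the even case $\la$ has at least two points. If $|b|\le\sqrt\t$ they are at least $-\sqrt\t$, so $E\ge\D\,e(-\sqrt\t)=\gamma_-$. If $|b|>\sqrt\t$, the two smallest points are at least $b$ and $\t/b$ respectively, and $\{b,\t/b\}$ is admissible. In the odd case $\la$ contains a point which is at least $\t b$, and $\{\t b\}$ is admissible. In these last two situations the minimum of $E$ is therefore
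\[\frac\D2\,\big(e(b_0)+e(\t/b_0)\big)=\frac{\D^2}{1+q|b_0|+p/|b_0|}\le\gamma_-.\]
The inequality for $P$ follows from (\ref{main}) and the Schwarz inequality.

\hd{Corollary 1.3}: The matrix $w^{1/2}Hw^{-1/2}$ has off-diagonal entries $-\sqrt{pq}$ and $-\sqrt{\a\b}$. Its diagonal entry at $\bx$ is
\[\#\{j\ge1:\ j\in\bx,\ j-1\notin\bx\}+\a+(p+\b-\a)\,{\bf1}_{0\in\bx}.\]
Passing to the primed rates changes only the constant $\a$. Since $\phi^2=w'/w$ we get $H=\phi\,(H'+\a-\a')\,\phi^{-1}$. Now apply Corollary~1.2 to $P'$.

\hd{Remark 1.1}: Increasing $N$ by one multiplies both entries of $T_N[\z]$ by $\xi(\z)$. Also $B[\z](\bx,\by)=0$ unless $\max\by\le\max\bx$, and row $\es$ of $B[\z]$ is $\delta_\es$. In (\ref{RE}) replace $(z,z')$ by $(\z,z)$, expand about $z=1$, and take the entry $(\bx,\by\cup\{N+1\})$. To any fixed order, for large $N$, a particle can reach $N+1$ only if $T_N[\z]$ brings it to $N$ and the next factor moves it. Thus $\xi(\z z)\,B[\z]\,T[z]=\xi(\z/z)\,T[z]\,B[\z]$, that is,
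\[T[z]\,B[\z]=\frac{S(z,\t\z)}{S(z,\z)}\,B[\z]\,T[z].\]
We have $T[z]\,1=1$. Since $\L_0\Omega=-(\a+\b)\Omega$ and $\L_j\Omega=0$ for $j\ge1$, we also have $T[z]\,\Omega=S(z,a)S(z,b_0)\,\Omega$. So the stated product is an eigenfunction of $T$ with value 1 at $\es$, and it solves (\ref{Psi}).

For the factorization use $S(z,1/Y)=1/S(z,Y)$. If $XY=\t^m$ then $S(z,X)S(z,Y)$ is the product of the factors with $\z=\t^j/Y$, $0\le j<m$. This disposes of conjugate pairs and of consecutive pairs on each half-axis. At most one point $a\t^j$ and one point $b\t^{j'}$ remain, and up to factors of the same kind they may be replaced by $a$ and $b$. By (iii), what is left of $\La_\la$ is 1 or $S(z,a)S(z,b_0)$.

\bc{\bf C. SSEP}\ec

\noindent{\bf Proof of Theorem 2}: Let $\t\uparrow1$ with $a=\t^\ell$ and $b_0=-\a/\b$. The corresponding rates tend to the given ones. Let $\mu_\t$ be the measure of Theorem~1, in the coordinate $v=(1-X)/(\D(1+X))$, for which $S(z,X)=S_1(u,v)$. All points satisfy $\Re v\ge c_0$ for a fixed $c_0>0$, and $X=\t^{v+o(1)}$ for bounded $v$. The negative $X$ go off to $v=\iy$, so the factor of $\La_\la$ coming from $\la_0$ tends to 1.

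Put $C_\t=(\t)_\iy\theta(b)$. The standard limits $\Gamma_\t\to\Gamma$ of the $q$-gamma function and $(c\t^v)_\iy/(c)_\iy\to(1-c)^{-v}$ for $c<0$ (see \cite{GR}) give
\be F(\t^v)/C_\t\to F_1(v),\qquad|\log\t|\,C_\t^2\,\Theta(\t^v)\to\frac{-1}{2vF_1(v)F_1(-v)}=\Theta_1(v),\qquad\kappa\,C_\t^2\to1.\label{lim}\ee

\hd{Step 1. The limit}. Since $\int E\,d\mu_\t=H(\es,\es)$ is bounded, the random measures $\sum_{v\in\la}\Re(1/v)\,\delta_v$ on the compact set $\{\Re v\ge c_0\}\cup\{\iy\}$ are tight. Along a subsequence they converge in law to $\sum_{v\in\la}\Re(1/v)\,\delta_v+\chi\,\delta_\iy$, where $\la$ is locally finite and $\chi\ge0$. Call the limit law $\mu$. For $|u|<c_0$,
\be\log\prod_{v\in\la}S_1(u,v)=-2\sum_{j\ {\rm odd}}\frac{u^j}j\sum_{v\in\la}\Re v^{-j},\qquad|\Re v^{-j}|\le j\,|v|^{1-j}\,\Re v^{-1}.\label{log}\ee
Hence the functions $\La_\la$ converge, jointly with these measures, to
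\[\La(u)=e^{-2\chi u}\prod_{v\in\la}S_1(u,v).\]
The convergence holds near 0 and, by Vitali's theorem, locally uniformly in $\Re u>0$. By bounded convergence (\ref{mom}) holds for $\mu$ when all $\Re u_j>0$. In this limit $Z_1=1-2\rho u/(u+\ell)$, and (\ref{pf}) holds with $S_1$ and $K_1$.

Let $E=-\La_1/4$. By (\ref{log}), $\log\La(u)=-4uE\,(1+O(u^2))$ uniformly in $\La$. For small fixed $u>0$, Fatou's lemma gives $\int\La(-u)\,d\mu\le Z_1(-u)<\iy$. So $E$ has an exponential moment, (\ref{mom}) extends to a neighborhood of the origin, and Lemma~3 applies to the law of $\La$. The moments (\ref{mom}) determine this law and are continuous in $(\a,\b)$, which gives (c). It remains to prove (a), (b), and that $\chi=0$.

\hd{Step 2. The non-real points}. Let $\sigma=\{v_1,\bar v_1,\ldots,v_n,\bar v_n\}$. Adjoining $\sigma$ to $\la$ multiplies (\ref{W}) by a factor which is locally bounded in the $v_i$, uniformly in $\la$ and $\t$, and which converges by (\ref{lim}). Therefore in the limit no points coincide, no pair falls onto the real axis, and
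\be\begin{split}&\int\sum_{v_1,\ldots,v_n}f(v_1,\ldots,v_n;\la)\,d\mu\\
&\quad=\iint f(v_1,\ldots,v_n;\la\cup\sigma)\prod_{\{v,v'\}\subset\sigma}|S_1(v,v')|\,\prod_{i=1}^n|\Theta_1(v_i)|\,|F_1(v_i)\La(v_i)|^2\,\frac{d\,\Im v_i}{2\pi}\,d\mu.\end{split}\label{ins}\ee
On the left the $v_i$ are distinct points of $\la$ with $\Im v_i>0$, and on the right they run over the upper halves of the lines. (We pass to the limit for bounded continuous $f$ with compact support in the $v_i$, the same bound with larger $n$ giving uniform integrability. The identity then extends to all measurable $f\ge0$.) Taking $f$ independent of $\la$ and using (\ref{mom}) and (\ref{pf}) gives the correlation functions in (a).

\hd{Step 3. No mass escapes}. Let $v=m/2+ik$ and $k\to\iy$. Then
\[|\Theta_1(v)|\,|F_1(v)|^2=\Big|\frac{F_1(m-v)}{2v\,F_1(-v)}\Big|\sim\frac{\omega^m}{2k},\qquad|K_1(v,\bar v)|\sim\frac{2k}m\Big(1-\omega+\frac\omega{m+1}\Big).\]
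So the one-point function on the $m$th line tends to $\omega^m/m-\omega^{m+1}/(m+1)$. The sum of these limits over $m$ is $\omega$.

On the other hand $|\La|=1$ on the imaginary axis. Differentiating $|\La|$ in the normal direction and using Fatou's lemma, we find
\[\int\Big(2\chi+\sum_{v\in\la}\frac{2\,\Re v}{|v-ik|^2}\Big)d\mu\le\lim_{\varepsilon\downarrow0}\frac{1-Z_2(\varepsilon+ik,\varepsilon-ik)}{2\varepsilon}=\frac{\omega k^2+2\rho\ell}{k^2+\ell^2}.\]
The summand has integral $2\pi$ along each line. Letting $k\to\iy$ and using Fatou's lemma again gives $2\int\chi\,d\mu+\omega\le\omega$. Hence $\chi=0$ and $\La=\La_\la$ almost surely.

From $Z_1$ and $Z_2$ we also get
\be\int|\La(u)-(1-2\rho)|^2\,d\mu=\frac1{|u+\ell|^2}\Big(4\rho^2\ell^2+\frac{\omega|u|^2}{1+2\,\Re u}\Big).\label{var}\ee
If $\la$ has only finitely many non-real points then, since $E<\iy$, we have $|\La(u)|\to1$ as $\Im u\to\iy$ with $\Re u$ fixed. By (\ref{var}) this event has probability at most $(1-|1-2\rho|)^{-2}(1+2\,\Re u)^{-1}$. Letting $\Re u\to\iy$ completes the proof of (a).

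\hd{Step 4. The real points}. Their location and alternation pass to the limit. Removing two consecutive positive points from an admissible set leaves an admissible set. So by (\ref{W}) and (\ref{lim}), the probability that $v,v'$ are consecutive real points is at most $F_1(v)F_1(v')$.

Let $\a\ne\b$. Then $\omega<1$ and $F_1(v)=O(\omega^v)$, so there are finitely many real points, by the Borel--Cantelli lemma. The sign of $\La(u)$ for large real $u$ gives the parity of their number. By (\ref{var}) it is the sign of $1-2\rho$.

Let $\sigma,\sigma'\subset(0,M)$ be alternating sets of equal parity, where $M\notin\pm\ell+\Z$, and write $\eta=\la\setminus(0,M)$. For bounded continuous functions $f$ of the non-real part of $\la$,
\[\int_{\la\cap(0,M)=\sigma}f\ W(\sigma'\,|\,\eta)\,d\mu=\int_{\la\cap(0,M)=\sigma'}f\ W(\sigma\,|\,\eta)\,d\mu.\]
Indeed the analogous identity for $\mu_\t$ is immediate from (\ref{W}), and it passes to the limit by (\ref{lim}). Letting $M\to\iy$ gives (b).

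\hd{Corollary 2.1}: Fix $n\ge1$. By (\ref{ins}) and (a), a Borel set $\mathcal A$ is $\mu$-null if and only if $\la\cup\{v_1,\bar v_1,\ldots,v_n,\bar v_n\}\notin\mathcal A$ for almost every $(\la,v_1,\ldots,v_n)$. A pair at $m/2\pm ik$ adds $2m/(m^2+4k^2)$ to $E$, and this is a diffeomorphism from $k>0$ onto $(0,2/m)$.

Taking $n=1$ shows that the law of $E$ is absolutely continuous. Taking $n$ arbitrary shows that it is equivalent to Lebesgue measure on $(E_*,\iy)$, where $E_*$ is the bottom of the spectrum. The function $f(\bx)=\prod_i\max(1-x_i/N,0)$ satisfies $\L_0f=0$ and $(Hf,f)\le\a\|f\|^2/(2\b N)$. So $E_*=0$.

Finally, take $n=2$. By Fubini's theorem, a Borel set which meets every level set of $E$ in a countable set is $\mu$-null. So the conditional laws of $\mu$ given $E$ almost surely have no atoms. Their $L^2$ spaces are therefore infinite-dimensional, which gives the multiplicity.

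\bc{\bf IV. Appendix -- A summation identity}\ec

We show that $J_G(1/a)=J_G(b)$. The argument works for complex $a$ and $b$, so the other identity follows on exchanging them. Write $a=\z/c$ and $b=c\z$. Set $e=c+c^{-1}$, $\Pi(Y)=1-eY+Y^2$ and
\[G_\z(Y)=\frac{Y(\z+\z^{-1}-eY)}{(Y^2)_\iy}\,\prod_{k\ge1}\Pi(\t^k\z Y)\,\Pi(\t^kY/\z),\qquad
\mathcal J(\z)=\sum_{i\ge0}G_\z(c\z\t^i).\]
Then $G=\z\,G_\z$ and $G_\z=G_{1/\z}$. So $J_G(b)=\z\mathcal J(\z)$ and $J_G(1/a)=\z\mathcal J(1/\z)$, and it is enough to show that $\mathcal J$ is constant.

The function $\mathcal J$ is analytic for $\z\ne0$. In fact the $i$th term is $O(\t^i)$, locally uniformly, and its denominator is $(b^2\t^{2i})_\iy$. For $i\ge1$ this divides the factor $(b^2\t^{i+1})_\iy$ of the numerator. For $i=0$ the missing factor is supplied by $\z+\z^{-1}-ec\z=(1-b^2)/\z$.

Put $\z_1=1/\z$ and $\z_2=\t\z$, so that $\z_1\z_2=\t$. Comparing coefficients of $Y$ shows that
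\[\begin{split}&\Pi(\z_1Y)(\z_2+\z_2^{-1}-eY)-\Pi(\z_2Y)(\z_1+\z_1^{-1}-eY)\\
&\qquad=\frac{\z_2-\z_1}\t\,\big[\t(1-Y^2)(1-\t Y^2)-\Pi(\z_1Y)\Pi(\z_2Y)\big].\end{split}\]
Equivalently,
\[G_{\t\z}(Y)-G_\z(Y)=\frac{\z_2-\z_1}\t\,[D(\t Y)-D(Y)],\qquad
D(Y)=\frac{Y\,\Pi(Y/\z)}{(Y^2)_\iy}\prod_{k\ge1}\Pi(\t^k\z Y)\,\Pi(\t^kY/\z).\]
For generic $\z$, sum this over $Y=c\z\t^i$, $i\ge0$. Both $D$ and $G_{\t\z}$ contain the factor $\Pi(Y/\z)$ and so vanish at $c\z$, and $D(0)=0$. We obtain $\mathcal J(\t\z)=\mathcal J(\z)$. Thus $\mathcal J$ is bounded, and it is constant by Liouville's theorem.

\begin{thebibliography}{99}

\bibitem{BG} D.~Babbitt and E.~Gutkin, {\it The Plancherel formula for the infinite XXZ Heisenberg spin chain}, Lett. Math. Phys. {\bf 20} (1990), 91--99.

\bibitem{BT} D.~Babbitt and L.~Thomas, {\it Ground state representation of the infinite one-dimensional Heisenberg ferromagnet. II. An explicit Plancherel formula}, Comm. Math. Phys. {\bf 54} (1977), 255--278.

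\bibitem{BC} G.~Barraquand and I.~Corwin, {\it Markov duality and Bethe ansatz formula for half-line open ASEP}, arXiv:2212.07349.

\bibitem{BCPS} A.~Borodin, I.~Corwin, L.~Petrov and T.~Sasamoto, {\it Spectral theory for interacting particle systems solvable by coordinate Bethe ansatz}, Comm. Math. Phys. {\bf 339} (2015), 1167--1245.

\bibitem{dB} N.~G.~de Bruijn, {\it On some multiple integrals involving determinants}, J. Indian Math. Soc. {\bf 19} (1955), 133--151.

\bibitem{DKLT} J.~De Nardis, A.~Krajenbrink, P.~Le Doussal and T.~Thiery, {\it Delta-Bose gas on a half-line and the Kardar--Parisi--Zhang equation: boundary bound states and unbinding transitions}, J. Stat. Mech. (2020), 043207.

\bibitem{GGGMW} A.~Garbali, C.~Gazi, J.~de Gier, W.~Mead and M.~Wheeler, {\it On transition probabilities for the ASEP on the half-line}, arXiv:2611.12258.

\bibitem{GGMW} A.~Garbali, J.~de Gier, W.~Mead and M.~Wheeler, {\it Symmetric functions from the six-vertex model in half-space}, arXiv:2312.14348.

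\bibitem{GR} G.~Gasper and M.~Rahman, {\it Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{GMRW} J.~de Gier, W.~Mead, D.~Remenik and M.~Wheeler, {\it Pfaffian transition probability and correlation kernel of TASEP in half-space}, arXiv:2512.02286.

\bibitem{He} J.~He, {\it Boundary current fluctuations for the half-space ASEP and six-vertex model}, Proc. London Math. Soc. {\bf 128} (2024).

\bibitem{HO} G.~J.~Heckman and E.~M.~Opdam, {\it Yang's system of particles and Hecke algebras}, Ann. of Math. {\bf 145} (1997), 139--173.

\bibitem{Si} C.~D.~Sinclair, {\it Averages over Ginibre's ensemble of random real matrices}, Int. Math. Res. Not. (2007).

\bibitem{Sk} E.~K.~Sklyanin, {\it Boundary conditions for integrable quantum systems}, J. Phys. A {\bf 21} (1988), 2375--2389.

\bibitem{TW} C.~A.~Tracy and H.~Widom, {\it The asymmetric simple exclusion process with an open boundary}, J. Math. Phys. {\bf 54} (2013), 103301.

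\bibitem{Zh} X.~Zhang, {\it TASEP in half-space}, arXiv:2409.09974.

\end{thebibliography}

\end{document}
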